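\documentclass[journal,a4paper]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Gk}{\Gamma_{\mathrm{known}}}
\newcommand{\Gu}{\Gamma_{\mathrm{unknown}}}
\newcommand{\Gr}{\Gamma_{\mathrm{order}}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Online Matching with Random Arrivals: Hardness Below $1-e^{1-e}$ from Hidden LT Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unweighted online bipartite matching is considered under three arrival models: i.i.d.\ from a known distribution, i.i.d.\ from an unknown distribution, and random order. In all three, the best upper bound on the competitive ratio has been $1-e^{1-e}\approx 0.8206$, and this value was recently shown to be attainable when the distribution is known. Whether it is attainable in the other two models is settled here in the negative: in neither of them is any algorithm $0.8185$-competitive. Both are therefore strictly harder than the known-distribution model. The hard instance contains the encoder of an LT code acting on a hidden subset of the offline vertices. A gap remains when an algorithm facing $n$ arrivals is first shown $0.6n$ samples from the distribution.
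\end{abstract}

\section{Introduction} \label{sec:introduction}

Online bipartite matching is a basic model for allocating resources to requests that must be served as they come, with online advertising as its best-known application~\cite{mehta2013,htw2024}. The offline side of a bipartite graph is given. The online vertices arrive one at a time, and each is either matched to a free neighbor on arrival or lost. The \emph{competitive ratio} compares the expected size of the resulting matching with that of a maximum matching. Against an adversary, the best possible ratio is $1-1/e$~\cite{kvv1990}.

Higher ratios are possible when the arrivals are random, and three such models are standard. The neighborhoods of the online vertices may be drawn independently from a distribution that the algorithm knows~\cite{fmmm2009}, or from one that it does not know~\cite{kmt2011}. Alternatively, the graph may be arbitrary and only the order of arrival random~\cite{gm2008}. The optimal ratios of the three models satisfy
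\begin{align*}
  \Gr \leq \Gu \leq \Gk.
\end{align*}
This paper asks whether knowing the distribution is worth anything in the worst case. That is, are $\Gu$ and $\Gr$ strictly smaller than $\Gk$?

On the algorithmic side, the Ranking algorithm of~\cite{kvv1990} beats $1-1/e$ in random order~\cite{kmt2011,my2011} and gives $\Gr\geq 0.696$~\cite{my2011}. On the hardness side, Goel and Mehta showed $\Gr\leq 5/6$~\cite{gm2008}. The later improvements came from instances with a known distribution: Manshadi, Oveis Gharan, and Saberi obtained $0.823$~\cite{mos2012}, and Chierichetti, Giacchini, Panconesi, and Vattani obtained~\cite{cgpv2025}
\begin{align*}
  \gamma := 1-e^{1-e} = 0.820625\ldots
\end{align*}
The authors of~\cite{cgpv2025} single out the random-order ratio as possibly the most important open problem in the area, and they leave open in which of the models their bound is tight. D\"utting, Feldman, and Molina~\cite{dfm2026} have since proved $\Gk=\gamma$, improving on the guarantee of $0.716$ in~\cite{hsy2022}. To our knowledge, $\gamma$ has remained the best upper bound in the two other models.

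We answer the tightness question for both of them by proving
\begin{align} \label{eq:main}
  \Gr\leq\Gu<0.8185<\gamma=\Gk.
\end{align}
The bound holds for algorithms of unlimited computing power that know the distribution up to a relabeling of the offline vertices. Table~\ref{tab:bounds} places it among the earlier bounds. We do not determine the exact values of $\Gu$ and $\Gr$.

\begin{table}[t]
  \centering
  \caption{Bounds on the optimal competitive ratio.}
  \label{tab:bounds}
  \begin{tabular}{lccc}
    \hline
    Model & Achievable & Prior upper bound & This work\\
    \hline
    Known i.i.d. & $\gamma$ \cite{dfm2026} & $\gamma$ \cite{cgpv2025} & --\\
    Unknown i.i.d. & $0.696$ \cite{my2011} & $\gamma$ \cite{cgpv2025} & $<0.8185$\\
    Random order & $0.696$ \cite{my2011} & $\gamma$ \cite{cgpv2025} & $<0.8185$\\
    \hline
  \end{tabular}
\end{table}

Our starting point is an idea of Hofmeister, Bitar, and Yaakobi~\cite{hby2026} from DNA data storage. They identify sampling from a fully symmetric generator matrix with running the encoder of an LT code~\cite{luby2002}. After passing to Poisson time, this lets them apply the peeling limit of Darling and Norris~\cite{dn2005} and express an expected cost as an integral determined by the degree distribution. We treat symmetric distributions of neighborhoods in the same way. The peeling decoder certifies a large offline matching, and an integral bounds every online algorithm.

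Several parts of our instance have appeared before. The hard distribution of~\cite{cgpv2025} is, in coding terms, Luby's soliton distribution, and that work also analyzes truncated versions of it. Online vertices adjacent to everything are used in~\cite{mos2012}, a random relabeling of the offline side is used in~\cite{kvv1990}, and LT encoders on nested sets are known as expanding window fountain codes~\cite{ewf2009}. The new ingredient is a small set of \emph{spare} offline vertices that the encoder never touches. They enlarge the maximum matching, but an online algorithm cannot tell them from the vertices that the encoder has not touched \emph{yet}. Truncating the degrees keeps the latter numerous for most of the time horizon.

\emph{Organization:}
Section~\ref{sec:preliminaries} fixes the models and recalls what we need about LT codes. Section~\ref{sec:hidden} introduces the instances and computes their offline optimum. An integral bound on all online algorithms is derived in Section~\ref{sec:online} and evaluated in Section~\ref{sec:analysis}, which proves~\eqref{eq:main}. Section~\ref{sec:samples} treats algorithms with access to samples, and Section~\ref{sec:conclusion} lists the remaining questions.

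\section{Preliminaries} \label{sec:preliminaries}

This section defines the three ratios and states the one external result on which our upper bounds rest. Logarithms are natural, and $H_j=\sum_{i=1}^j 1/i$.

\subsection{Arrival Models}

An algorithm is given a finite set $V$ of offline vertices and the number $n$ of arrivals. It then sees the neighborhoods of the $n$ online vertices, which are subsets of $V$, one at a time. It may be randomized. We write $\ALG$ for the size of its matching and $\OPT$ for the size of a maximum matching in the realized graph.

In the \emph{i.i.d.\ models}, the neighborhoods are drawn independently from a distribution on subsets of $V$, which is or is not given to the algorithm. In the \emph{random-order model}, they are a uniformly random permutation of a fixed list. The optimal ratio of a model is
\begin{align*}
  \sup_{\text{algorithms}}\ \liminf_{n\to\infty}\ \inf\ \frac{\E[\ALG]}{\E[\OPT]},
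\end{align*}
where the infimum runs over the instances with $n$ arrivals and $\E[\OPT]>0$. An upper bound on this quantity also bounds the worst-case ratio over all $n$.

Conditioned on its multiset of entries, an i.i.d.\ sequence is in uniformly random order. Hence $\Gr\leq\Gu$, and it suffices to bound $\Gu$.

\subsection{Fountain Codes}

\emph{LT Code:}
A coded symbol of degree $i$ on a set $A$ of $k$ information symbols is the sum over a uniformly random $i$-subset of $A$, called its support. An LT encoder produces independent coded symbols with randomly drawn degrees. We describe the degrees by a polynomial $p(z)=p_1z+\dots+p_dz^d$ with non-negative coefficients, where degree $i$ has probability $p_i/p(1)$.

\emph{Peeling Decoder:}
As long as some coded symbol has exactly one undecoded information symbol in its support, the decoder uses that coded symbol to decode it.

\subsection{The Peeling Limit}

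Suppose that the numbers of coded symbols of degree $i$ are independent and distributed as $\mathrm{Poisson}(kp_i)$. Put
\begin{align*}
  s(p):=\inf\{z\in[0,1): p'(z)+\log(1-z)<0\}.
\end{align*}
The next theorem was proved for random hypergraphs in~\cite{dn2005} and transferred to LT codes in~\cite{ms2005,sanghavi2007}.

\begin{theorem}[{\cite{dn2005}; see \cite[Theorem~1]{sanghavi2007}}] \label{thm:dn}
  If $p'(z)+\log(1-z)>0$ for $0\leq z<s(p)$, then the fraction of information symbols recovered by the peeling decoder tends to $s(p)$ in probability as $k\to\infty$.
\end{theorem}

\section{Hidden LT Codes} \label{sec:hidden}

We first translate between symmetric matching instances and LT codes. We then hide an LT code inside a larger vertex set and show that the resulting graph has an almost perfect matching.

\subsection{Symmetric Arrivals as an LT Encoder}

Borrowing the term used in~\cite{hby2026}, we call a distribution on non-empty subsets of $A$ \emph{fully symmetric} if the probability of a set depends only on its size.

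\begin{observation} \label{obs:lt}
  Neighborhoods drawn from a fully symmetric distribution are distributed as the supports produced by an LT encoder. If the peeling decoder recovers $j$ information symbols from them, then the graph has a matching of size $j$.
\end{observation}

The first statement is~\cite[Observation~1]{hby2026} with neighborhoods in place of columns. For the second, pair each recovered information symbol with the coded symbol that decoded it. No coded symbol is paired twice, because its whole support is decoded once it has been used.

In a fully symmetric instance all free offline vertices are interchangeable, so there is nothing for an algorithm to learn. We therefore break the symmetry and conceal where it is broken.

\begin{definition} \label{def:instance}
  Fix an integer $d\geq 12$ and a rational $\eta>0$, and let
  \begin{align*}
    p(z):=\sum_{i=2}^d\frac{z^i}{i(i-1)}, \qquad \mu:=\eta+\frac1d.
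  \end{align*}
  For $k>d$ with $\eta k$ an integer, the \emph{hidden LT instance} has $n=(1+\eta)k$ arrivals and $|V|=n$ offline vertices. A subset $A\subset V$ of size $k$ is \emph{active}, and the $\eta k$ vertices of $B=V\setminus A$ are \emph{spare}. Independently, each arrival is
  \begin{enumerate}
    \item \emph{coded} of degree $i$ with probability $p_i/(1+\eta)$, for $2\leq i\leq d$, and its neighborhood is then a uniformly random $i$-subset of $A$;
    \item \emph{full} with probability $\mu/(1+\eta)$, and its neighborhood is then $V$.
  \end{enumerate}
\end{definition}

We have $p(1)=1-1/d$, so the probabilities sum to one. We also have $p'(1)=H_{d-1}$.

From now on $A$ is chosen uniformly at random and is not revealed to the algorithm. The value $\E[\OPT\mid A]$ does not depend on $A$, and for each algorithm some choice of $A$ has $\E[\ALG\mid A]\leq\E[\ALG]$. A bound on $\E[\ALG]/\E[\OPT]$ for random $A$ thus holds for some fixed distribution. All asymptotic notation refers to $k\to\infty$ with the other parameters fixed, and is uniform over algorithms.

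\subsection{Poisson Time}

Extend the arrivals to an infinite i.i.d.\ sequence and place them at the points of an independent Poisson process of rate $n$. The algorithm is run on the first $n$ arrivals, and any later ones are left unmatched. Given $A$, the coded arrivals of degree $i$ and the full arrivals form independent Poisson processes of rates $kp_i$ and $k\mu$, respectively.

The number $N$ of arrivals in $[0,1]$ satisfies $\E|N-n|\leq\sqrt n$. One arrival changes $\ALG$ and $\OPT$ by at most one. Up to an error $o(k)$, we may therefore compute both expectations from the arrivals in $[0,1]$.

\subsection{The Offline Optimum}

That almost all coded arrivals can be matched was shown in~\cite{cgpv2025} by analyzing the Karp--Sipser algorithm, for neighbors drawn with replacement. The LT viewpoint gives a short derivation.

\begin{lemma} \label{lem:opt}
  The hidden LT instance has $\E[\OPT]=(1+\eta)k-o(k)$.
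\end{lemma}
\begin{proof}
  Fix a small $\delta>0$ and choose $D>d$ so large that $\sum_{i\geq D}(1-\delta)^i/i<\delta$. Add independent auxiliary coded symbols on $A$: $\mathrm{Poisson}(\delta k)$ of degree $1$, and $\mathrm{Poisson}(k/(i(i-1)))$ of each degree $d<i\leq D$. Together with the coded arrivals in $[0,1]$, they are described by the polynomial $q(z)=\delta z+\sum_{i=2}^D z^i/(i(i-1))$. The function
  \begin{align*}
    q'(z)+\log(1-z)=\delta-\sum_{i\geq D}\frac{z^i}{i}
  \end{align*}
  is strictly decreasing and is positive at $z=1-\delta$. Thus Theorem~\ref{thm:dn} applies with $s(q)>1-\delta$. By Observation~\ref{obs:lt}, the enlarged graph has a matching of size at least $(1-\delta)k$ with probability $1-o(1)$.

  With probability $1-o(1)$, there are also at most $(\delta+1/d)k$ auxiliary symbols and at least $(\mu-\delta)k$ full arrivals. Deleting the auxiliary symbols leaves a matching of size at least $(1-1/d-2\delta)k$. Each full arrival extends it by one edge unless $V$ is exhausted. Hence $\OPT\geq(1+\eta-3\delta)k$ with probability $1-o(1)$. The claim follows since $\delta$ is arbitrary and $\OPT\leq|V|$.
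\end{proof}

\section{An Integral Bound on Online Algorithms} \label{sec:online}

Fix an algorithm. Let $Z(t)$ and $Y(t)$ be the numbers of active and spare vertices that it has matched by time $t\in[0,1]$, and put
\begin{align*}
  z(t):=\frac{\E[Z(t)]}{k},\quad y(t):=\frac{\E[Y(t)]}{k},\quad w(t):=z(t)+y(t).
\end{align*}
We call $w$ the \emph{matching curve}. It is non-decreasing and Lipschitz, with $w(0)=0$ and $\E[\ALG]=kw(1)+o(k)$. We bound its slope, then bound $y$, and combine the two estimates.

\subsection{The Slope of the Matching Curve}

\begin{lemma} \label{lem:slope}
  For almost every $t\in[0,1]$,
  \begin{align*}
    w'(t)\leq 1+\eta-p(z(t))+\frac{d}{k}.
  \end{align*}
\end{lemma}
\begin{proof}
  Given $A$ and the past, a coded arrival of degree $i$ has no free neighbor with probability $\binom{Z}{i}/\binom ki$, where $Z$ is the current number of matched active vertices. Among $i$ draws from $A$ with replacement, a repetition has probability at most $\binom i2/k$. Therefore
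  \begin{align*}
    \binom Zi\Big/\binom ki\geq \Big(\frac Zk\Big)^i-\binom i2\frac1k.
  \end{align*}
  Jensen's inequality gives $\E[(Z(t)/k)^i]\geq z(t)^i$. Counting every arrival that has a free neighbor as a match, we obtain
  \begin{align*}
    w'(t)\leq\mu+\sum_{i=2}^d p_i\Big(1-z(t)^i+\binom i2\frac1k\Big).
  \end{align*}
  Finally, $\mu+p(1)=1+\eta$ and $p_i\binom i2=1/2$.
\end{proof}

The right-hand side is concave in $z(t)$, so it can be bounded by linear functions. Let $\varepsilon_d:=(5/6)^d/d$.

\begin{lemma} \label{lem:tangent}
  For $0\leq\ell\leq e-1$ and $0\leq z\leq1$,
  \begin{align*}
    1-p(z)\leq e^{-\ell}+\ell(1-z)+\varepsilon_d.
  \end{align*}
\end{lemma}
The proof is deferred to Appendix~\ref{app:tangent}.

\subsection{The Search for Spare Vertices}

Let $U(t)\subseteq V$ be the set of vertices that lie in the neighborhood of no coded arrival up to time $t$. This set contains $B$ and does not depend on the algorithm.

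\begin{lemma} \label{lem:unseen}
  For each $t\in[0,1]$, $|U(t)|/k$ tends to $\eta+e^{-H_{d-1}t}$ in probability.
\end{lemma}
This is a second-moment computation, given in Appendix~\ref{app:unseen}. Define
\begin{align} \label{eq:r}
  r(t):=\frac{\eta+1/d}{\eta+e^{-H_{d-1}t}}.
\end{align}
The next lemma is the only place where we use that $A$ is hidden.

\begin{lemma} \label{lem:spare}
  Uniformly in $t\in[0,1]$,
  \begin{align*}
    y(t)\leq\eta\int_0^t r(s)\dd s+o(1).
  \end{align*}
\end{lemma}
\begin{proof}
  Only full arrivals can be matched to $B$. Condition on all arrival times, on the random choices of the algorithm, and on the first $j$ neighborhoods. Suppose that the $j$th arrival is full and occurs at time $s$. The conditioning determines $U(s)$ and the vertex, if any, to which this arrival is matched.

  The likelihood of the observed neighborhoods is zero for a candidate set $A$ that does not contain $V\setminus U(s)$. It takes one common value for all $k$-sets $A$ that do. Since the prior is uniform, $B$ is conditionally a uniformly random subset of $U(s)$ of size $\eta k$. The arrival is thus matched to a spare vertex with conditional probability at most $\eta k/|U(s)|$.

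  The full arrivals form a Poisson process of rate $k\mu$ that is independent of the process $U$. Summing over them gives
  \begin{align*}
    y(t)\leq\mu\int_0^t\E\Big[\frac{\eta k}{|U(s)|}\Big]\dd s.
  \end{align*}
  The ratio inside the expectation lies in $[0,1]$. By Lemma~\ref{lem:unseen} and bounded convergence, its expectation tends to $\eta r(s)/\mu$ for each $s$, and hence also in $L^1[0,1]$.
\end{proof}

\subsection{The Bound}

Define
\begin{align*}
  g(t)&:=\exp(e^t-t+1-e),\\
  F(d,\eta)&:=\int_0^1 \big(g(t)+(1-g(t))\,r(t)\big)\dd t.
\end{align*}
The function $g$ satisfies $g'=(e^t-1)g$. It is convex, as the exponential of a convex function, and increases from $g(0)=e^{2-e}$ to $g(1)=1$.

\begin{theorem} \label{thm:bound}
  For every integer $d\geq12$ and every rational $\eta>0$,
  \begin{align*}
    \Gr\leq\Gu\leq\frac{\gamma+\eta F(d,\eta)+\varepsilon_d}{1+\eta}.
  \end{align*}
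\end{theorem}
\begin{proof}
  Apply Lemmas~\ref{lem:slope} and~\ref{lem:tangent} with $\ell=e^t-1$ and $z=w-y$. For almost every $t$,
  \begin{align*}
    w'+\ell\,(w-1)\leq e^{-\ell}+\eta+\ell y+\varepsilon_d+d/k.
  \end{align*}
  Multiplying by $g$, and using $g'=\ell g$ and $g\leq1$, gives
  \begin{align} \label{eq:diff}
    \big(g\,(w-1)\big)'\leq g e^{-\ell}+\eta g+g'y+\varepsilon_d+d/k.
  \end{align}
  We integrate over $[0,1]$. The left-hand side yields $w(1)-1+e^{2-e}$. Since $g e^{-\ell}=e^{2-e-t}$, the first term on the right yields $e^{2-e}-e^{1-e}$. Since $g'\geq0$, Lemma~\ref{lem:spare} gives
  \begin{align*}
    \int_0^1 g'(t)y(t)\dd t
    &\leq\eta\int_0^1 g'(t)\int_0^t r(s)\dd s\dd t+o(1)\\
    &=\eta\int_0^1(1-g(s))\,r(s)\dd s+o(1).
  \end{align*}
  Thus~\eqref{eq:diff} implies
  \begin{align*}
    w(1)\leq 1-e^{1-e}+\eta F(d,\eta)+\varepsilon_d+o(1).
  \end{align*}
  Dividing by the value of $\E[\OPT]/k$ from Lemma~\ref{lem:opt} completes the proof.
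\end{proof}

\begin{remark}
  Up to $\varepsilon_d$, the bound is an average of $\gamma$ and $F(d,\eta)$ with weights $1$ and $\eta$. One may read $g(t)$ as the net gain from matching an additional active vertex at time $t$. It is below $1$ because a later coded arrival may need that vertex. A spare vertex is worth a whole unit, and $r(t)$ limits the rate at which spare vertices are found.
\end{remark}

\section{Analysis of the Bound} \label{sec:analysis}

Theorem~\ref{thm:bound} improves on $\gamma$ exactly when
\begin{align} \label{eq:criterion}
  F(d,\eta)+\varepsilon_d/\eta<\gamma.
\end{align}
We first verify this for large $d$, which needs no numerical integration. A specific choice of parameters then gives the constant in~\eqref{eq:main}.

\subsection{Separation for Large Degrees}

\begin{corollary} \label{cor:separation}
  It holds that $\Gr\leq\Gu<\gamma$.
\end{corollary}
\begin{proof}
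  Take $\eta=1/d$. Since $H_{d-1}\leq1+\log d$, we have $e^{-H_{d-1}t}\geq d^{-t}/e$, and so
  \begin{align*}
    r(t)\leq\min\{2,\ 2e\,d^{\,t-1}\}.
  \end{align*}
  As $d\to\infty$, bounded convergence and the convexity of $g$ give
  \begin{align*}
    F(d,1/d)\to\int_0^1 g(t)\dd t\leq\frac{e^{2-e}+1}{2}<\frac34<\gamma.
  \end{align*}
  Moreover, $\varepsilon_d/\eta=(5/6)^d\to0$. Hence~\eqref{eq:criterion} holds for large $d$.
\end{proof}

The proof shows why the construction works. At time $t$, the number of active vertices not yet touched is of order $kd^{-t}$. For fixed $t<1$ and large $d$, this far exceeds the number $k/d$ of spare vertices, so the full arrivals almost never find one.

\subsection{Worked Example for $d=51$}

\begin{lemma} \label{lem:numeric}
  It holds that $F(51,0.06)\leq0.782$.
\end{lemma}
The proof, in Appendix~\ref{app:numeric}, requires the values of two elementary functions at five points.

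\begin{theorem} \label{thm:main}
  It holds that $\Gr\leq\Gu<0.8185$.
\end{theorem}
\begin{proof}
  We have $\gamma<0.82063$ and $\varepsilon_{51}<10^{-5}$. By Theorem~\ref{thm:bound} and Lemma~\ref{lem:numeric},
  \begin{align*}
    \Gu&\leq\frac{0.82063+0.06\cdot0.782+0.00001}{1.06}\\
    &=\frac{0.86756}{1.06}<0.8185. \qedhere
  \end{align*}
\end{proof}

For $n$ i.i.d.\ arrivals from a known distribution, the algorithm of~\cite{dfm2026} has ratio at least $\gamma-O(1/\sqrt n)$. With the upper bound of~\cite{cgpv2025}, this gives $\Gk=\gamma$ and completes~\eqref{eq:main}.

\subsection{Bounded Neighborhoods}

Theorem~\ref{thm:main} does not depend on the presence of very large neighborhoods. Give each full arrival a uniformly random $b$-subset of $V$ instead, for a constant $b>d$. The likelihood of such a set does not depend on $A$, so the proofs in Section~\ref{sec:online} are unchanged.

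In the proof of Lemma~\ref{lem:opt}, add the full arrivals greedily. While at least $\delta n$ vertices are free, each of them fails with probability at most $(1-\delta)^b$. Once fewer are free, the matching has size at least $(1-\delta)n$. It follows that
\begin{align*}
  \E[\OPT]\geq\big(1-3\delta-(1-\delta)^b-o(1)\big)n.
\end{align*}
The last inequality in the proof of Theorem~\ref{thm:main} is strict. Choosing $\delta$ small and then $b$ large therefore preserves the bound $0.8185$, with all online degrees at most $b$.

\section{Algorithms with Access to Samples} \label{sec:samples}

A natural intermediate model gives the algorithm $\lfloor\sigma n\rfloor$ independent samples from the unknown distribution before the first arrival. The samples cannot be matched and do not count toward $\OPT$. Denote the optimal ratio by $\Gu^{(\sigma)}$.

We now also remove from $U(t)$ every vertex that lies in a coded sample. Appendix~\ref{app:unseen} covers this case and gives the limit $\eta+e^{-H_{d-1}(\sigma+t)}$ in Lemma~\ref{lem:unseen}. In the proof of Lemma~\ref{lem:spare}, we condition on the samples as well. Nothing else changes, so Theorem~\ref{thm:bound} holds for $\Gu^{(\sigma)}$ with~\eqref{eq:r} replaced by
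\begin{align*}
  r^{(\sigma)}(t):=\frac{\eta+1/d}{\eta+e^{-H_{d-1}(\sigma+t)}}.
\end{align*}
Let $F^{(\sigma)}(d,\eta)$ be the corresponding integral.

\begin{corollary} \label{cor:samples}
  For $\sigma\leq0.6$ it holds that $\Gu^{(\sigma)}<\gamma$.
\end{corollary}
\begin{proof}
  Samples can be ignored, so we may assume $\sigma=0.6$. Take $\eta=200/d$. Then $r^{(\sigma)}\leq1.005$ on $[0,1]$, and the integrand of $F^{(\sigma)}$ is at most $1.005$. For $t<0.4$ we also have
  \begin{align*}
    r^{(\sigma)}(t)\leq201\,e\,d^{\,t-0.4}\to0\qquad(d\to\infty).
  \end{align*}
  Since $g$ is increasing and $g(0.4)<0.535$, bounded convergence gives
  \begin{align*}
    \limsup_{d\to\infty}F^{(\sigma)}(d,\eta)&\leq0.4\cdot0.535+0.6\cdot1.005\\
    &=0.817<\gamma.
  \end{align*}
  As $\varepsilon_d/\eta\to0$, the analogue of~\eqref{eq:criterion} holds for large $d$.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

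An LT code with truncated soliton degrees, hidden among a few spare vertices, holds every online algorithm below $0.8185$. The bound $1-e^{1-e}$, which is tight for a known distribution, is therefore tight neither for an unknown distribution nor for random order. The new bound also applies to any problem that contains unweighted matching in these models, such as the vertex-weighted version.

The exact values of $\Gu$ and $\Gr$ remain open, as does the question of whether they are equal. We do not claim that our instance is extremal. It would also be interesting to know whether $\Gu^{(\sigma)}=\gamma$ for some finite $\sigma$.

\appendices

\section{Proof of Lemma~\ref{lem:tangent}} \label{app:tangent}

\begin{proof}
  The function $h(z):=1-p(z)-\ell(1-z)$ is concave on $[0,1]$. For $d\geq12$,
  \begin{align*}
    p'(5/6)&=\log6-\sum_{i\geq d}\frac{(5/6)^i}{i}\geq\log6-\frac6d\Big(\frac56\Big)^d\\
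    &>1.79-0.06>e-1.
  \end{align*}
  Thus $h'(5/6)=\ell-p'(5/6)<0$, and it suffices to bound $h$ on $[0,5/6]$.

  The untruncated series is
  \begin{align*}
    S(z):=\sum_{i\geq2}\frac{z^i}{i(i-1)}=z+(1-z)\log(1-z).
  \end{align*}
  On $[0,5/6]$ we have
  \begin{align*}
    S(z)-p(z)\leq\Big(\frac56\Big)^d\sum_{i>d}\frac1{i(i-1)}=\varepsilon_d.
  \end{align*}
  With $a=1-z$, this gives $h(z)\leq a(1-\ell-\log a)+\varepsilon_d$. The first term is concave in $a>0$ and attains its maximum $e^{-\ell}$ at $a=e^{-\ell}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:unseen}} \label{app:unseen}

\begin{proof}
  We allow $\lfloor\sigma n\rfloor$ samples as in Section~\ref{sec:samples}. The lemma is the case $\sigma=0$. Condition on $A$ and write $H=H_{d-1}$. A single draw is coded and contains a given active vertex with probability
  \begin{align*}
    \alpha_1=\frac1{1+\eta}\sum_{i=2}^d p_i\frac ik=\frac Hn.
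  \end{align*}
  It is coded and contains at least one of two given active vertices with probability
  \begin{align*}
    \alpha_2=2\alpha_1-\frac1{1+\eta}\sum_{i=2}^d p_i\frac{i(i-1)}{k(k-1)}=\frac{2H}n-O(k^{-2}).
  \end{align*}
  For $j\in\{1,2\}$, the probability that $j$ given active vertices all lie in $U(t)$ is therefore
  \begin{align*}
    (1-\alpha_j)^{\lfloor\sigma n\rfloor}e^{-\alpha_jnt}\to e^{-jH(\sigma+t)}.
  \end{align*}
  Hence the mean of $|U(t)\cap A|/k$ tends to $e^{-H(\sigma+t)}$ and its variance tends to zero. The claim follows from $|U(t)|=\eta k+|U(t)\cap A|$.
\end{proof}

\section{Proof of Lemma~\ref{lem:numeric}} \label{app:numeric}

\begin{proof}
  Let $\eta=0.06$ and $\mu=0.06+1/51$. Since $H_{50}=4.4992\ldots<4.5$, we have $r\leq\rho$, where
  \begin{align*}
    \rho(t):=\frac{\mu}{\eta+e^{-4.5t}}=\frac{\mu}{4.5\,\eta}L'(t)
  \end{align*}
  and $L(t):=\log(1+\eta e^{4.5t})$. Since $g\leq1$, it follows that
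  \begin{align*}
    1-F(51,0.06)\geq\int_0^1(1-g(t))(1-\rho(t))\dd t.
  \end{align*}
  Both factors are decreasing. By Chebyshev's integral inequality, the mean of their product over any interval is at least the product of their means. We apply this to the four quarters of $[0,1]$, using the values below. Those of $g$ are rounded up, and those of $L$ are accurate to within $10^{-5}$.
  \begin{center}
    \begin{tabular}{ccc}
      \hline
      $t$ & $g(t)$ & $L(t)$\\
      \hline
      $0$   & $0.4876$ & $0.05827$\\
      $1/4$ & $0.5045$ & $0.16958$\\
      $1/2$ & $0.5658$ & $0.45061$\\
      $3/4$ & $0.7038$ & $1.01286$\\
      $1$   & $1$      & $1.85646$\\
      \hline
    \end{tabular}
  \end{center}
  By convexity, the mean of $g$ over a quarter is at most the average of its two endpoint values. The mean of $\rho$ is the increment of $L$ multiplied by $4\mu/(4.5\eta)<1.17938$. This gives the following lower bounds, all of them positive.
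  \begin{center}
    \begin{tabular}{ccc}
      \hline
      Interval & Mean of $1-g$ & Mean of $1-\rho$\\
      \hline
      $[0,1/4]$   & $0.5039$ & $0.8686$\\
      $[1/4,1/2]$ & $0.4648$ & $0.6685$\\
      $[1/2,3/4]$ & $0.3652$ & $0.3368$\\
      $[3/4,1]$   & $0.1481$ & $0.0050$\\
      \hline
    \end{tabular}
  \end{center}
  The four products sum to at least
  \begin{align*}
    0.43768+0.31071+0.12299+0.00074>0.872.
  \end{align*}
  Hence $1-F(51,0.06)\geq0.872/4=0.218$.
\end{proof}

\end{document}
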